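\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\dimb}{dim_B}
\DeclareMathOperator{\dimp}{dim_p}
\DeclareMathOperator{\udimb}{\overline{dim}_B}
\DeclareMathOperator{\Id}{Id}
\numberwithin{equation}{section}
\newcommand{\ba}{{\bf a}}
\newcommand{\be}{{\bf e}}
\newcommand{\bi}{{\bf i}}
\newcommand{\bj}{{\bf j}}
\newcommand{\bk}{{\bf k}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Random affine code tree fractals without necks}
\author{Claude}
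\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the dimension formula for random affine code tree fractals does
not require neck levels. It holds for every tree generated by a multitype
branching process in a stationary environment with finitely many types at each
level. No irreducibility is assumed, the linear parts may be singular, and
their norms may equal the critical value $1/2$. The formula extends to every
linear image of the attractor, and the image has positive Lebesgue measure when
the pressure is positive at the dimension of the target space. The norm bound,
the finiteness of the number of types and the finiteness of the invariant
measure cannot be relaxed.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The natural candidate for the dimension of a self-affine set is the zero of a
pressure function built from singular values. By the work of Falconer
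\cite{F88} and Solomyak \cite{S}, this candidate is correct for almost all
translation vectors if the linear parts are non-singular and have norms less
than $1/2$. Examples going back to Przytycki and Urba\'nski \cite{PU} rule out
any larger bound.

Two kinds of random versions of this theorem are relevant here. Falconer and
Miao \cite{FM} treated random subsets of a self-affine set, where different
vertices of the construction tree behave independently. In the code tree
fractals of J\"arvenp\"a\"a, J\"arvenp\"a\"a, K\"aenm\"aki, Koivusalo, Stenflo
and Suomala \cite{JJKKSS} the dependence between vertices is very strong: there
is a stationary sequence of \emph{neck levels}, with gaps of finite mean, at
each of which all subtrees coincide. The dimension formula for this model was
obtained in \cite{JJKKSS} in the plane under several extra hypotheses.
J\"arvenp\"a\"a, J\"arvenp\"a\"a, Li and Stenflo \cite[Theorem 3.2]{JJLS} proved
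it in $\R^d$ under a probabilistic form of the Falconer-Sloan condition, and
J\"arvenp\"a\"a, J\"arvenp\"a\"a, Wu and Wu \cite{JJWW} removed that condition.

All three papers on code trees use necks, and they assume that all singular
values lie in a compact subinterval of $(0,1/2)$. Necks are a real restriction.
For example, take a graph with two vertices, each having an edge to both, and
choose the four linear maps at random at each step of the construction. In
general the resulting tree has no neck level at all. For similarities, random
graph directed systems have been studied by Troscheit \cite{T}.

In this paper we remove the necks and the lower bound for the singular values,
and we reach the endpoint $1/2$ (Theorem~\ref{main}). Each vertex has one of
finitely many types. The law of its offspring depends on the type and on an
arbitrary stationary environment, and no bound or moment condition is imposed
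on the number of types. This covers the neck model, stationary $V$-variable and
graph directed systems, and the model of \cite{FM}, as well as mixtures of
these. The linear parts may be singular, and the dimension formula holds for
every linear image of the attractor. For deterministic non-singular systems,
linear images were treated recently by Feng and Xie \cite{FX} and by Morris and
Sert \cite{MS}. The endpoint $1/2$ appears to be new even for self-affine sets.

The method of \cite{JJWW} is to concatenate efficient coverings of subtrees. It
does not apply directly to singular maps, since the contribution of a subtree
then depends on the kernel of the product above it. We encode both the type and
this product in a vector, on which the construction acts as a linear cocycle.
The vectors with small pressure form a subspace. Every other vector carries a
mass distribution with a probability that is bounded below independently of the
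vector. Combining an equilibrium measure with Oseledets' theorem is an idea we
take from \cite{FX,MS}, and the subspace is analogous to those of Furstenberg
and Kifer \cite{FK}. At the endpoint $1/2$ the transversality estimate of
\cite{F88,S} fails, but we show that it can fail only near a bounded number of
branches below each vertex.

The paper is organised as follows. In Section~\ref{cocycles} we prove the
dichotomy for linear cocycles (Theorem~\ref{dichotomy}). In
Section~\ref{codetree} we introduce the model, state the dimension formula
(Theorem~\ref{main}), discuss its scope and sharpness, and prove it.

\section{A dichotomy for linear cocycles}\label{cocycles}

Let $(\Omega,P)$ be a complete probability space and let
$\theta\colon\Omega\to\Omega$ preserve $P$. We do not assume that $\theta$ is
ergodic or invertible. Let $(\cE,m)$ be a standard Borel probability space. Set
$X=\Omega\times\cE^\N$ and
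\[
\Theta(\omega,e_1e_2\cdots)=(\theta\omega,e_2e_3\cdots).
\]
Functions on $\Omega\times\cE^n$ are also regarded as functions on $X$. We often
use the following consequence of Markov's inequality and the Borel-Cantelli
lemma, valid for any probability measure $\nu$:
\begin{equation}\label{BC}
\text{if }f_n\ge0\text{ and }\int f_n\,d\nu\le1\text{ for all }n,\text{ then }
\limsup_{n\to\infty}\tfrac1n\log f_n\le0\quad\nu\text{-a.e.}
\end{equation}

\begin{definition}
A probability measure $\nu$ on $X$ is \emph{admissible} if its projection to
$\Omega$ is $P$ and, for all $n$, its projection to $\Omega\times\cE^n$ has a
density $g_n$ with respect to $P\times m^n$. We then write
\[
h_\nu=\limsup_{n\to\infty}\tfrac1n\log g_n.
\]
\end{definition}

By Kolmogorov's extension theorem, for almost all $\omega$ the functions
$g_n(\omega,\cdot)$ are the densities of the marginals of a probability measure
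$\nu^\omega$ on $\cE^\N$, and these measures disintegrate $\nu$. We denote by
$\tilde\nu$ the admissible measure with
$\tilde\nu^\omega=m\times\nu^{\theta\omega}$. Its densities are
$g_{n-1}\circ\Theta$, where $g_0=1$, and $\Theta\tilde\nu=\nu$.

The first lemma is a form of the subadditive variational principle, see
\cite{CFH,ZC}. We include a proof because our potentials are merely measurable
and may take the value $-\infty$. The last step is an argument of Algoet and
Cover \cite{AC}.

\begin{lemma}\label{variational}
Let $F_n\colon\Omega\times\cE^n\to[-\infty,0]$ be measurable functions such that
$F_{n+k}\le F_n+F_k\circ\Theta^n$ holds $P\times m^{n+k}$-almost everywhere. Set
$Z_n(\omega)=\int e^{F_n(\omega,\cdot)}\,dm^n$. Then
$\pi=\lim_n\frac1n\log Z_n$ exists almost surely. If $\tau\in\R$ and
$P\{\pi>\tau\}>0$, there is an admissible $\Theta$-invariant measure $\nu$ such
that
\[
\lim_{n\to\infty}\tfrac1nF_n>\tau+h_\nu
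\]
on a set of positive $\nu$-measure.
\end{lemma}

\begin{proof}
Since $Z_{n+k}\le Z_n\cdot Z_k\circ\theta^n$, Kingman's theorem shows that $\pi$
exists and is $\theta$-invariant. We may condition $P$ on $\{\pi>\tau\}$, taking
$\nu^\omega=m^\N$ outside this set. Thus we assume that
$\bar\pi=\int\pi\,dP>\tau$. By Kingman's theorem,
$\int\log Z_n\,dP\ge n\bar\pi$.

For an admissible measure $\eta$ with densities $g_k$, define
\[
D_k(\eta)=\int g_k\log g_k\,d(P\times m^k)\ge0\quad\text{and}\quad
J_k(\eta)=\int F_k\,d\eta-D_k(\eta)\le0.
\]
The functional $J_k$ is concave. The chain rule for relative entropy and
Jensen's inequality give $D_{n+k}(\eta)\ge D_n(\eta)+D_k(\Theta^n\eta)$, and
hence
\begin{equation}\label{Jsub}
J_{n+k}(\eta)\le J_n(\eta)+J_k(\Theta^n\eta).
\end{equation}
Let $\eta_n$ have density $e^{F_n}/Z_n$ with respect to $P\times m^\N$. Then
$J_n(\eta_n)=\int\log Z_n\,dP\ge n\bar\pi$. Fix $k$ and let $n\ge4k^2$. Divide
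$\{1,\dots,n\}$ into blocks of length $k$ and two shorter end pieces in each of
the $k$ possible ways. Applying \eqref{Jsub}, discarding the non-positive end
terms and summing over the $k$ divisions, we obtain
\[
kn\bar\pi\le\sum_{j=0}^{n-k}J_k(\Theta^j\eta_n).
\]
Set $n'=n-\lfloor\sqrt n\rfloor$ and
$\bar\eta_n=\frac1{n'}\sum_{j<n'}\Theta^j\eta_n$. Since $J_k$ is concave and
non-positive, $J_k(\bar\eta_n)\ge k\bar\pi n/n'$.

In particular $D_k(\bar\eta_n)$ is bounded in $n$, so the $k$-th densities of
the measures $\bar\eta_n$ are uniformly integrable. Along a subsequence they
converge weakly in $L^1(P\times m^k)$ for every $k$. The limits $g_k$ are
consistent and define an admissible measure $\nu$. It is invariant, because
$\Theta\bar\eta_n-\bar\eta_n$ has total variation at most $2/n'$. As a function
of the density, $J_k$ is upper semicontinuous in norm by Fatou's lemma. Being
concave, it is also weakly upper semicontinuous. Therefore
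\begin{equation}\label{Jlower}
J_k(\nu)\ge k\bar\pi\quad\text{for all }k.
\end{equation}

Write $D_k=D_k(\nu)$, so that $D_k\le k|\bar\pi|$. By invariance,
\[
D_k-D_{k-1}=\int\log\frac{g_k}{g_{k-1}\circ\Theta}\,d\nu.
\]
This is the relative entropy of $\nu$ with respect to $\tilde\nu$ on the
$\sigma$-algebra generated by $\omega,e_1,\dots,e_k$. It increases to the
relative entropy on $X$, which thus equals $\lim_kD_k/k<\infty$. Hence $\nu$ has
a density $\gamma$ with respect to $\tilde\nu$, and
$\int\log\gamma\,d\nu=\lim_kD_k/k$. By iteration, $\nu^\omega$ has density
$\Gamma_n=\prod_{j<n}\gamma\circ\Theta^j$ with respect to
$m^n\times\nu^{\theta^n\omega}$. It follows that
$\int g_n/\Gamma_n\,d\nu\le1$. By \eqref{BC} and Birkhoff's theorem,
$h_\nu\le\gamma^*:=\lim_n\frac1n\log\Gamma_n$ almost everywhere. Finally,
Kingman's theorem and \eqref{Jlower} give
\[
\int\Bigl(\lim_n\tfrac1nF_n-\gamma^*\Bigr)d\nu
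=\lim_k\tfrac1kJ_k(\nu)\ge\bar\pi>\tau,
\]
which implies the claim.
\end{proof}

Let $H\ne\{0\}$ be a finite-dimensional normed space and let
$V\colon\Omega\to\N$ be measurable. Equip $H_\omega=H^{V(\omega)}$ with the norm
$\Vert\xi\Vert=\sum_v\Vert\xi_v\Vert$. Suppose that
$B(\omega,e)\colon H_\omega\to H_{\theta\omega}$ are linear maps of norm at most
one, depending measurably on $(\omega,e)\in\Omega\times\cE$. For
$x=(\omega,\be)\in X$, write
\[
B_n(x)=B(\theta^{n-1}\omega,e_n)\cdots B(\omega,e_1).
\]
We call $x$ \emph{regular} if the limit
\[
\chi(x,\xi)=\lim_{n\to\infty}\tfrac1n\log\Vert B_n(x)\xi\Vert\in[-\infty,0]
\]
exists for all $\xi\in H_\omega$. An admissible measure is \emph{regular} if
almost every point is regular.

\begin{lemma}\label{oseledets}
Every admissible $\Theta$-invariant measure is regular.
\end{lemma}

\begin{proof}
We use Oseledets' theorem in the form of \cite[Theorem 1.6]{R}: for a bounded
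measurable cocycle of square matrices, not necessarily invertible, over a
probability preserving map, at almost every point the exponent of every vector
exists in $[-\infty,\infty)$. Apply this to the first return map to a set
$\{V=j\}\subset X$ of positive measure. If $n_1<n_2<\cdots$ are the return
times, then $n_l/l$ has almost everywhere a finite positive limit, by the
theorems of Kac and Birkhoff. Hence the limit defining $\chi(x,\xi)$ exists
along the sequence $(n_l)$, and $n_{l+1}/n_l\to1$. Since
$\Vert B_n(x)\xi\Vert$ is non-increasing in $n$, the full limit exists.
\end{proof}

We can now prove the main result of this section. It is important that the
bound in part (b) does not depend on the vector.

\begin{theorem}\label{dichotomy}
Let $\beta>0$ and $\tau\in\R$. There are subspaces $L_\omega\subset H_\omega$,
an admissible measure $\nu$ with densities $g_n$, and a measurable function
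$q\colon\Omega\to(0,1]$ such that the following holds for almost all $\omega$.
\begin{itemize}
\item[(a)] If $\xi\in L_\omega$, then
\[
\limsup_{n\to\infty}\frac1n\log\int\Vert B_n(\omega,\cdot)\xi\Vert^\beta\,dm^n
\le\tau.
\]
\item[(b)] If $\xi\in H_\omega\setminus L_\omega$, then
\[
\nu^\omega\{\be\mid g_n(\omega,\be)\le e^{-\tau n}
\Vert B_n(\omega,\be)\xi\Vert^\beta\text{ for all large }n\}\ge q(\omega).
\]
\end{itemize}
\end{theorem}

\begin{proof}
For a regular measure $\nu$ and a regular point $x=(\omega,\be)$, set
\[
K_\nu(x)=\{\xi\in H_\omega\mid\beta\chi(x,\xi)\le\tau+h_\nu(x)\}.
\]
This is a linear subspace. Fix an auxiliary inner product on $H$, and hence on
each $H_\omega$. Since $K_\nu$ has a measurable graph, the orthogonal projection
onto $K_\nu(x)^\perp$ is $\nu$-measurable in $x$. Let $\Pi_\nu(\omega)$ be its
integral with respect to $\nu^\omega$. This operator is positive semidefinite,
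and its kernel is
\[
L_\nu(\omega)=\{\xi\mid\xi\in K_\nu(\omega,\be)\text{ for }
\nu^\omega\text{-almost all }\be\}.
\]
By considering a basis, we see that $L_\nu(\omega)\subset K_\nu(\omega,\be)$ for
$\nu^\omega$-almost all $\be$.

Every regular $\nu$ satisfies (b) with $L_\omega=L_\nu(\omega)$. Indeed, let
$q(\omega)$ be the smallest positive eigenvalue of $\Pi_\nu(\omega)$, or $1$ if
there is none. If $\xi\notin L_\nu(\omega)$ and $\xi'$ is its component
orthogonal to $L_\nu(\omega)$, then
\[
\nu^\omega\{\xi\notin K_\nu\}=\nu^\omega\{\xi'\notin K_\nu\}
\ge\frac{\langle\Pi_\nu(\omega)\xi',\xi'\rangle}{\langle\xi',\xi'\rangle}
\ge q(\omega).
\]
Moreover, $\xi\notin K_\nu(x)$ implies the inequality in (b) for all large $n$.

Next we choose $\nu$ so that $L_\nu$ is as small as possible. Regular measures
exist, since $P\times m^\N$ is one by Lemma~\ref{oseledets}. Let
$\nu=\sum_jc_j\nu_j$ be a countable convex combination of regular measures with
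densities $g_{j,n}$, where all $c_j>0$. Then $\nu$ is regular,
$g_n\ge c_jg_{j,n}$ and $\int g_n/g_{j,n}\,d\nu_j\le1$. By \eqref{BC}, we have
$h_\nu=h_{\nu_j}$ almost everywhere with respect to $\nu_j$. Consequently,
\begin{equation}\label{mixture}
L_\nu(\omega)=\bigcap_jL_{\nu_j}(\omega)\quad\text{almost surely}.
\end{equation}
Applying this to a minimising sequence, we find a regular $\nu$ that minimises
$\int\dim L_\nu(\omega)/\dim H_\omega\,dP$. Set $L_\omega=L_\nu(\omega)$. If
$\nu'$ is any regular measure, then \eqref{mixture} for $(\nu+\nu')/2$ and
minimality give
\begin{equation}\label{minimal}
L_\omega\subset L_{\nu'}(\omega)\quad\text{almost surely}.
\end{equation}

The measure $\tilde\nu$ is regular, $h_{\tilde\nu}=h_\nu\circ\Theta$, and
$\chi(x,\xi)=\chi(\Theta x,B(\omega,e_1)\xi)$. Thus
$\xi\in L_{\tilde\nu}(\omega)$ if and only if
$B(\omega,e)\xi\in L_{\theta\omega}$ for $m$-almost all $e$. Taking
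$\nu'=\tilde\nu$ in \eqref{minimal}, we conclude that
$B(\omega,e)L_\omega\subset L_{\theta\omega}$ for almost all $(\omega,e)$.
Hence Lemma~\ref{variational} applies to
\[
F_n=\beta\log\Vert B_n|_{L_\omega}\Vert.
\]
If $P\{\pi>\tau\}>0$, it provides an admissible invariant measure $\nu'$ such
that $\lim_nF_n/n>\tau+h_{\nu'}$ with positive probability. By
Lemma~\ref{oseledets}, $\nu'$ is regular. At a regular point, $\lim_nF_n/n$ is
the maximum of $\beta\chi(x,\xi)$ over a basis of $L_\omega$. By
\eqref{minimal}, this maximum is at most $\tau+h_{\nu'}(x)$ for $\nu'$-almost
all $x$, a contradiction. So $\pi\le\tau$ almost surely, which gives (a).
\end{proof}

\section{Random affine code tree fractals}\label{codetree}

Fix $M\ge2$, let $I=\{1,\dots,M\}$ and let $I^*$ be the set of finite words over
$I$. We write $|\bi|$ for the length of a word and $\bi_n$ for its initial word
of length $n$. For $\bi\in I^*$, the cylinder $[\bi]\subset I^\N$ consists of
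the infinite words beginning with $\bi$.

A \emph{code tree} is a non-empty set $\Sigma_*\subset I^*$, closed under taking
initial words, together with a $d\times d$ matrix $T(\bi)$ for each
$\bi\in\Sigma_*\setminus\{\emptyset\}$. Throughout we assume that
\begin{equation}\label{half}
\Vert T(\bi)\Vert\le\tfrac12.
\end{equation}
The matrices may be singular, and a vertex may have no children. Set
$T_\emptyset=\Id$ and $T_\bi=T(\bi_1)\cdots T(\bi_n)$ for $\bi\in\Sigma_*$ of
length $n$. For $\bi\notin\Sigma_*$, set $T_\bi=0$. Let $\Sigma$ be the set of
infinite words all of whose initial words belong to $\Sigma_*$.

A \emph{labelling} is a map $c$ from $\Sigma_*\setminus\{\emptyset\}$ to a
finite or countable set $\mathcal C$ which takes different values at different
children of any one vertex. It plays the role of the equivalence relation in
\cite{JJKKSS,JJLS}, which specifies the maps that share a translation vector.
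Given a bounded family $\ba=(a_c)_{c\in\mathcal C}$ in $\R^d$, define
\[
Z_\ba(\bi)=\sum_{n=1}^\infty T_{\bi_{n-1}}a_{c(\bi_n)}\quad\text{and}\quad
A_\ba=Z_\ba(\Sigma).
\]
Thus $A_\ba$ is the attractor obtained by attaching the map
$x\mapsto T(\bi)x+a_{c(\bi)}$ to the edge leading to $\bi$. A property holds for
\emph{almost all} $\ba$ if, for every $R>0$, it holds almost surely when the
$a_c$ are independent and uniformly distributed in the ball $\{|x|\le R\}$. For
finite $\mathcal C$ this is the usual notion defined by Lebesgue measure.

We now describe the random model. Let $(\Omega,P,\theta)$ and
$V\colon\Omega\to\N$ be as in Section~\ref{cocycles}. We call $\omega$ the
\emph{environment} and $1,\dots,V(\omega)$ its \emph{types}. A \emph{rule} is a
measurable map which assigns to each $\omega$, each type $v\le V(\omega)$ and
each $u\in[0,1]$ the following data:
\begin{itemize}
\item a subset of $I$, whose elements are called children,
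\item for each child, a matrix of norm at most $1/2$ and a type in
$\{1,\dots,V(\theta\omega)\}$.
\end{itemize}
Let $U_\bi$, $\bi\in I^*$, be uniformly distributed on $[0,1]$ and independent
of each other and of $\omega$. The root has type 1. A vertex $\bi$ of length $n$
and type $v$ receives its children, together with their matrices and types, by
evaluating the rule at $(\theta^n\omega,v,U_\bi)$. The result is a
\emph{stationary random code tree}. We use $\mathbb P$ and $\E$ for probability
and expectation with respect to $(U_\bi)$, with $\omega$ fixed. The
$\sigma$-algebra generated by $\{U_\bi\mid|\bi|<n\}$ is denoted by $\cF_n$.

Fix $1\le k\le d$ and a linear map $Q\colon\R^d\to\R^k$. After scaling we may
assume that $\Vert Q\Vert\le1$. Let $\sigma_1(Y)\ge\sigma_2(Y)\ge\cdots$ be the
singular values of a linear map $Y$. For $0<s\le k$ and $l=\lceil s\rceil$, set
\[
\Phi^s(Y)=\sigma_1(Y)\cdots\sigma_{l-1}(Y)\sigma_l(Y)^{s-l+1}.
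\]
The \emph{pressure} of a code tree is
\[
p(s)=\limsup_{n\to\infty}\frac{\log S(n,s)}n,\quad\text{where}\quad
S(n,s)=\sum_{|\bi|=n}\Phi^s(QT_\bi).
\]
By \eqref{half}, we have $p(s')\le p(s)-(s'-s)\log2$ for $s<s'$. Hence there is
a unique $s_0\in[0,k]$ such that $p>0$ on $(0,s_0)$ and $p<0$ on $(s_0,k]$. For
$Q=\Id$ and singular values bounded away from zero, this is the minimum of $d$
and the usual zero of the pressure. We denote Hausdorff, packing and box
counting dimensions by $\dimH$, $\dimp$ and $\dimb$, and give the empty set
dimension zero.

\begin{theorem}\label{main}
Consider a stationary random code tree and a linear map
$Q\colon\R^d\to\R^k$. Almost surely, the following statements hold.
\begin{itemize}
\item[(a)] The upper limit defining $p(s)$ is a limit for every $s$ with
$p(s)>0$.
\item[(b)] For every labelling and almost all $\ba$,
\[
\dimH(QA_\ba)=\dimp(QA_\ba)=\dimb(QA_\ba)=s_0.
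\]
\item[(c)] If $p(k)>0$, then $\mathcal L^k(QA_\ba)>0$ for every labelling and
almost all $\ba$.
\end{itemize}
Suppose in addition that $P$ is ergodic, $V\equiv1$, $Q=\Id$ and the matrices
are non-singular. Then $\bar p(s)=\lim_n\frac1n\log\E S(n,s)$ is non-random, and
almost surely on the event $\Sigma\ne\emptyset$,
\begin{equation}\label{mean}
s_0=\sup\bigl(\{0\}\cup\{0<s\le d\mid\bar p(s)>0\}\bigr).
\end{equation}
\end{theorem}

\begin{remark}
(a) By Example~\ref{necks} below, Theorem~\ref{main} contains
\cite[Theorem 3.2]{JJLS} and the main theorem of \cite{JJWW}. If $\Omega$ is a
point and $V\equiv1$, then \eqref{mean} gives the dimension of the random
subsets considered in \cite{FM}.

(b) If moreover the rule does not depend on $u$, we recover
\cite[Theorem 1.1(iii)]{FX}, now for possibly singular matrices with norms at
most $1/2$. For non-singular deterministic systems the formula is also known
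under the condition $\Vert T_i\Vert+\Vert T_j\Vert<1$ for $i\ne j$, see
\cite{MS}. We do not treat that variant.

(c) The types need not communicate, so $s_0$ may be random even when $P$ is
ergodic. For singular matrices $p$ may jump at the integers, which is why $s_0$
is defined by a change of sign.

(d) We do not know whether the set in Theorem~\ref{main}(c) has non-empty
interior. Sufficient conditions in the deterministic case are given in
\cite{FF}.
\end{remark}

\begin{example}\label{necks}
(a) In the model of \cite{JJKKSS,JJLS,JJWW}, an element $\tilde\omega$ is a code
tree with levels $N_1<N_2<\cdots$ at each of which all subtrees coincide. The
shift $\Xi$ replaces $\tilde\omega$ by the common subtree at level $N_1$. One is
given a $\Xi$-invariant probability measure for which $N_1$ is integrable. Let
\[
\Omega=\{(\tilde\omega,j)\mid0\le j<N_1(\tilde\omega)\}
\]
be the tower over $\Xi$. Thus $\theta(\tilde\omega,j)=(\tilde\omega,j+1)$ if
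$j+1<N_1(\tilde\omega)$, and $\theta(\tilde\omega,j)=(\Xi\tilde\omega,0)$
otherwise. By integrability, the natural invariant measure on $\Omega$ is
finite, and we normalise it. The types of $(\tilde\omega,j)$ are the vertices of
$\tilde\omega$ at level $j$. The rule ignores $u$ and copies the children and
matrices of the given vertex, except that all vertices at level $N_1$ receive
the single type of $(\Xi\tilde\omega,0)$. The tree grown from $(\tilde\omega,0)$
is $\tilde\omega$. Since the base of the tower has positive measure,
Theorem~\ref{main} applies to almost every $\tilde\omega$.

(b) Take any stationary sequence of directed multigraphs on a finite vertex set,
with out-degrees at most $M$ and a matrix of norm at most $1/2$ on each edge.
The paths from a given vertex which use the $n$-th graph at step $n$ form a
stationary random code tree, whose types are the vertices. In \cite{JJLS} such
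systems are treated when, with positive probability, all edges of a graph end at
one vertex. Here no assumption of this kind is needed, and the edges of the tree
may in addition be deleted independently at random.
\end{example}

The next example shows that the hypotheses cannot be relaxed. In parts (a)--(c)
we take $d=k=1$, $M=2$ and $Q=\Id$, and we label each word by its last letter.

\begin{example}\label{sharp}
(a) \emph{The bound $1/2$.} We use the same mechanism as in \cite{PU}. Let
$\lambda>0$ solve $\lambda+\dots+\lambda^n=1$, so that $\lambda\downarrow1/2$ as
$n\to\infty$. Let all matrices equal $\lambda$, and let $\Sigma$ consist of the
concatenations of the words $12\cdots2$ and $21\cdots1$ of length $n+1$. This
tree is generated by a periodic environment with at most two types, and $s_0>0$.
However, both words give the map $x\mapsto\lambda^{n+1}x+a_1+a_2$, so $A_\ba$ is
a single point for every $\ba$.

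(b) \emph{Finiteness of the invariant measure.} In Example~\ref{necks}(a) the
tower has infinite measure when $N_1$ is not integrable. The conclusion can then
fail, whatever the law of $N_1$ is. Let $X_n=N_n-N_{n-1}$ be independent and
identically distributed with infinite mean, where $N_0=0$. Let all matrices
equal $1/4$. In the $n$-th block of $X_n$ levels, give each vertex one child
during the first $\lfloor X_n/2\rfloor$ levels and two children afterwards. If
$a_1\ne a_2$, the pieces of level $n$ are separated by a constant times
$4^{-n}$. Level $N_n$ has at least $2^{N_n/2}$ vertices, so
$\udimb A_\ba\ge1/4$. On the other hand, level
$N_n+\lfloor X_{n+1}/2\rfloor$ has at most $2^{N_n}$ vertices. Hence
$\dimH A_\ba=0$, by the known fact that $\limsup_nX_{n+1}/N_n=\infty$ almost
surely.

For completeness we verify this fact. Let $G(x)$ be the probability that
$X_1>x$, and let $b(x)=\int_0^xG$ be the mean of $\min\{X_1,x\}$. Then $b$ is
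concave and unbounded. Fix $C\ge1$ and consider the event that
$X_{n+1}\le CN_n$ for all large $n$. There $\sum_nG(CN_n)<\infty$ by the
conditional Borel-Cantelli lemma. The non-negative variables
$Y_n=CG(CN_n)\min\{X_{n+1},CN_n\}/b(CN_n)$ have conditional means $CG(CN_n)$, so
they are also summable there. But concavity gives
$b(CN_{n+1})\le(1+Y_n)b(CN_n)$ for large $n$, so $b(CN_n)$ is bounded. The event
therefore has probability zero.

(c) \emph{Finiteness of the number of types.} With countably many types, every
code tree arises from a one-point environment, by giving each vertex its own
type. A typical tree from (b) is then a counterexample.
\end{example}

The proof of Theorem~\ref{main} is based on the following net measure. A
\emph{cut} is a finite set $\Gamma\subset I^*$ whose cylinders partition $I^\N$.
For $\phi\colon I^*\to[0,\infty)$, let
\[
\cM(\phi)=\inf\Bigl\{\sum_{\bi\in\Gamma}\phi(\bi)\Bigm|\Gamma\text{ is a cut}
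\Bigr\}.
\]
We shall use this with $\phi_{s,t}(\bi)=e^{-t|\bi|}\Phi^s(QT_\bi)$.

We first translate the model into the language of Section~\ref{cocycles}. The
representation of $\Phi^s$ by tensor powers is also used in \cite{Mo}. Let
$s\in(0,k]$ be rational, and write $s=l-1+j/J$ with integers $1\le j\le J$.
Regard $\R^k$ as a subspace of $\R^d$. For a $d\times d$ matrix $T$, define
\[
\rho(T)=(\Lambda^{l-1}T)^{\otimes(J-j)}\otimes(\Lambda^lT)^{\otimes j},
\]
where $\Lambda^lT$ is the $l$-th exterior power. Then $\rho$ is multiplicative,
and $\Vert\rho(T)\Vert^\beta=\Phi^s(T)$ with $\beta=1/J$. Let $H$ be the space
of linear operators on this tensor product, with the operator norm.

Let $\cE=I\times[0,1]$ with the uniform probability measure $m$. For $e=(i,u)$,
define $B(\omega,e)$ on the $v$-th coordinate of $H_\omega$ as follows. If the
rule at $(\omega,v,u)$ has a child $i$ with matrix $T$ and type $v'$, then $\xi$
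in coordinate $v$ is sent to $\xi\rho(T)$ in coordinate $v'$. If there is no
child $i$, it is sent to zero. Clearly $\Vert B(\omega,e)\Vert\le1$. For
$\bi=i_1\cdots i_n$ and $\xi\in H_\omega$, write
\[
\be(\bi)=\bigl((i_1,U_\emptyset),(i_2,U_{\bi_1}),\dots,(i_n,U_{\bi_{n-1}})\bigr)
\quad\text{and}\quad\xi_\bi=B_n(\omega,\be(\bi))\xi.
\]
If $\xi$ is $\rho(Q)$ placed in the first coordinate, then
\begin{equation}\label{encode}
\Vert\xi_\bi\Vert^\beta=\Phi^s(QT_\bi)\quad\text{for all }\bi\in I^*.
\end{equation}
Moreover, for every measurable $f\ge0$ on $\cE^n$,
\begin{equation}\label{manytoone}
\E\sum_{|\bi|=n}f(\be(\bi))=M^n\int f\,dm^n.
\end{equation}

Fix $0<t'<t$, and let $L_\omega$, $\nu$ and $q$ be given by
Theorem~\ref{dichotomy} with $\tau=t-\log M$. The next lemma uses the second
moment method for flows in random trees, as in \cite{L}.

\begin{lemma}\label{secondmoment}
There is a measurable function $\delta\colon\Omega\to(0,1]$ with the following
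property. For almost all $\omega$ and all $\xi\in H_\omega\setminus L_\omega$,
the function $\psi(\bi)=e^{-t'|\bi|}\Vert\xi_\bi\Vert^\beta$ satisfies
$\mathbb P\{\cM(\psi)>0\}\ge\delta(\omega)$.
\end{lemma}

\begin{proof}
We may assume that $\Vert\xi\Vert=1$. Write $q=q(\omega)$ and
$\hat g_n=M^{-n}e^{tn}g_n(\omega,\cdot)$. Let $C=C(\omega)$ be the least
positive integer such that
\[
\nu^\omega\{C<\sup_n\hat g_n<\infty\}\le q/3.
\]
By Theorem~\ref{dichotomy}(b), on a set of $\nu^\omega$-measure at least $q$ we
have $0<\hat g_n\le\Vert B_n\xi\Vert^\beta\le1$ for all large $n$. On this set
$B_n\xi\ne0$ for all $n$. Hence there is $C'$, depending on $\xi$, such that
\[
G=\{\be\mid\hat g_n\le\min\{C,C'\Vert B_n\xi\Vert^\beta\}
\text{ for all }n\ge0\}
\]
has measure $b=\nu^\omega(G)\ge q/2$.

Let $f_n$ be the density of the projection of $\nu^\omega|_G$ to $\cE^n$. Then
$f_n\le g_n$, and $f_n$ vanishes almost everywhere on the set where the $n$-th
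condition in the definition of $G$ fails. For $|\bi|=n$, set
$w(\bi)=M^{-n}f_n(\be(\bi))$. Then $w(\emptyset)=b$ and, almost surely,
\begin{equation}\label{w}
w(\bi)\le e^{-tn}\min\{C,C'\Vert\xi_\bi\Vert^\beta\}\quad\text{and}\quad
\E\Bigl(\sum_{i\in I}w(\bi i)\Bigm|\cF_n\Bigr)=w(\bi).
\end{equation}

Fix $N$. For $|\bi|=n\le N$, let $W(\bi)=\sum_{|\bj|=N-n}w(\bi\bj)$. If $n<N$,
then given $\cF_{n+1}$ the variables $W(\bi i)$, $i\in I$, are independent with
means $w(\bi i)$. Therefore
\[
\E(W(\bi)^2\mid\cF_n)\le\sum_{i\in I}
\E\bigl(W(\bi i)^2+(M-1)w(\bi i)^2\bigm|\cF_n\bigr).
\]
We iterate this inequality, and then use \eqref{w} together with
$\Vert\xi_{\bi\bj}\Vert\le\Vert\xi_\bi\Vert$. With $K=M/(1-e^{-t})$, this gives
\begin{equation}\label{second}
\begin{split}
\E(W(\bi)^2\mid\cF_n)&\le M\sum_{\bj\in I^*}\E(w(\bi\bj)^2\mid\cF_n)\\
&\le Kw(\bi)e^{-tn}\min\{C,C'\Vert\xi_\bi\Vert^\beta\}.
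\end{split}
\end{equation}
In particular, $\E W(\emptyset)=b$ and $\E W(\emptyset)^2\le KCb$. By the
Paley-Zygmund inequality,
\[
\mathbb P\{W(\emptyset)\ge b/2\}\ge\frac b{4KC}\ge2\delta,\quad
\text{where }\delta=\frac q{16KC}.
\]
Note that $\delta$ does not depend on $\xi$.

Let $Y=\sum_{|\bi|\le N}W(\bi)^2/\psi(\bi)$. We omit the terms with
$\psi(\bi)=0$, for which $W(\bi)=0$ almost surely. By \eqref{second},
\[
\E Y\le KC'\sum_{n=0}^\infty e^{-(t-t')n}=:K'.
\]
Thus, with probability at least $\delta$, we have both $W(\emptyset)\ge b/2$ and
$Y\le K'/\delta$. In that case every cut $\Gamma$ consisting of words of length
at most $N$ satisfies
\[
\frac{b^2}4\le\Bigl(\sum_{\bi\in\Gamma}W(\bi)\Bigr)^2
\le\frac{K'}\delta\sum_{\bi\in\Gamma}\psi(\bi)
\]
by the Cauchy-Schwarz inequality. The events that
$\sum_\Gamma\psi\ge b^2\delta/(4K')$ for all such cuts decrease with $N$, and
each has probability at least $\delta$. Letting $N\to\infty$ completes the
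proof.
\end{proof}

\begin{lemma}\label{zeroone}
Let $s\in(0,k]$ be rational and let $0<t'<t$. Almost surely, either
$\cM(\phi_{s,t'})>0$, or there is $n$ such that
\begin{equation}\label{small}
\limsup_{N\to\infty}\frac1N\log\E(S(N,s)\mid\cF_n)\le t.
\end{equation}
In the latter case $p(s)\le t$ almost surely.
\end{lemma}

\begin{proof}
Let $\xi$ be as in \eqref{encode}. Fix $\omega$ such that
Theorem~\ref{dichotomy} and Lemma~\ref{secondmoment} apply to all
$\theta^n\omega$. By the Poincar\'e recurrence theorem we may also assume that
$\limsup_n\delta(\theta^n\omega)>0$. Let $E$ be the event
$\cM(\phi_{s,t'})>0$.

Suppose that $\xi_\bi\notin L_{\theta^n\omega}$ for some $\bi$ of length $n$.
Every cut either contains an initial word of $\bi$, where $\phi_{s,t'}$ is at
least $\phi_{s,t'}(\bi)>0$, or contains words whose cylinders partition $[\bi]$.
The variables $U_{\bi\bj}$, $\bj\in I^*$, are independent of $\cF_n$. Hence
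Lemma~\ref{secondmoment}, applied to $\theta^n\omega$ and $\xi_\bi$, gives
\[
\mathbb P(E\mid\cF_n)\ge\delta(\theta^n\omega).
\]
By L\'evy's zero-one law, $\mathbb P(E\mid\cF_n)\to0$ almost surely outside $E$.
So almost surely outside $E$ there is $n$ such that
$\xi_\bi\in L_{\theta^n\omega}$ for all $\bi$ of length $n$. Now \eqref{small}
follows from Theorem~\ref{dichotomy}(a), \eqref{encode} and \eqref{manytoone}.
The last claim follows from \eqref{BC}, applied for each $n$ to the variables
$S(N,s)/\E(S(N,s)\mid\cF_n)$, where $0/0=0$.
\end{proof}

The remaining two lemmas are deterministic and hold for every labelled code
tree. The first one extends the transversality argument of \cite{F88,S} to the
endpoint.

\begin{lemma}\label{lower}
Suppose that $\cM(\phi_{s,t})>0$ for some $0<s\le k$ and $t>0$. Then
$\dimH(QA_\ba)\ge s$ for almost all $\ba$. If $s=k$, then
$\mathcal L^k(QA_\ba)>0$ for almost all $\ba$.
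\end{lemma}

\begin{proof}
By the max-flow min-cut theorem, there is a non-zero measure $\mu$ on $I^\N$
with
\begin{equation}\label{frostman}
\mu([\bi])\le e^{-t|\bi|}\Phi^s(QT_\bi)\quad\text{for all }\bi\in I^*.
\end{equation}
It is carried by $\Sigma$, has no atoms and has mass at most one. Fix $R>0$ and
let $\lambda$ be the corresponding distribution of $\ba$. Below, the constants
$C_j$ depend only on $d$, $M$, $R$, $s$ and $t$. We show that for all $r>0$,
\begin{equation}\label{goal}
\iint\lambda\{\ba\mid|QZ_\ba(\bi)-QZ_\ba(\bj)|\le r\}\,d\mu(\bi)\,d\mu(\bj)
\le C_0r^s.
\end{equation}

Fix a word $\bk$ of length $n$ and different letters $i,j$ such that $[\bk i]$
and $[\bk j]$ have positive measure. Then the labels $c_+=c(\bk i)$ and
$c_-=c(\bk j)$ are different. Let $\epsilon$ be the function on
$\Sigma_*\setminus\{\emptyset\}$ which equals $\pm1$ at words with label $c_\pm$
and $0$ elsewhere. For $\bi\in\Sigma\cap[\bk]$ and $h\ge1$, write
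\[
Y_h(\bi)=2^hT(\bi_{n+1})\cdots T(\bi_{n+h})\quad\text{and}\quad
G_\pm(\bi)=\sum_{h=1}^\infty2^{-h}
\bigl(\Id\pm\epsilon(\bi_{n+h+1})Y_h(\bi)\bigr).
\]
By \eqref{half}, $\Vert Y_h\Vert\le1$. Hence each term of this series defines a
non-negative quadratic form. Set
\[
\kappa(\bi)=\min_{|y|=1}\langle G_+(\bi)y,y\rangle\ge0.
\]

Let $\bi\in\Sigma\cap[\bk i]$ and $\bj\in\Sigma\cap[\bk j]$. Use
$b=(a_{c_+}-a_{c_-})/2$ as a variable, keeping $a_{c_+}+a_{c_-}$ and all other
translation vectors fixed. Then
\[
QZ_\ba(\bi)-QZ_\ba(\bj)=QT_\bk(G_+(\bi)+G_-(\bj))b+z,
\]
where $z$ does not depend on $b$. All singular values of $G_+(\bi)+G_-(\bj)$ are
at least $\kappa(\bi)$. For any linear map $Y\colon\R^d\to\R^k$, the singular
value decomposition gives
\[
\mathcal L^d\{b\mid|b|\le R,\ |Yb+z|\le r\}
\le C_1\prod_{l=1}^k\min\Bigl\{1,\frac r{\sigma_l(Y)}\Bigr\}
\le\frac{C_1r^s}{\Phi^s(Y)}.
\]
By Fubini's theorem,
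\begin{equation}\label{transversality}
\lambda\{\ba\mid|QZ_\ba(\bi)-QZ_\ba(\bj)|\le r\}
\le\frac{C_2r^s}{\kappa(\bi)^s\Phi^s(QT_\bk)}.
\end{equation}

The number $\kappa(\bi)$ may vanish, so we must estimate how often it is small.
We claim that for every $l\ge1$ the set
\[
E_l=\{\bi\in\Sigma\cap[\bk i]\mid\kappa(\bi)\le2^{-l-1}\}
\]
meets at most $5^d$ cylinders of length $n+l+1$. For $\bi\in E_l$, choose a unit
vector $y$ realising $\kappa(\bi)$. Since the terms of the series are
non-negative,
\begin{equation}\label{extremal}
\epsilon(\bi_{n+h+1})\langle Y_h(\bi)y,y\rangle\le-\tfrac12
\quad\text{for }1\le h\le l.
\end{equation}
Let $\bi'\in E_l$, with vector $y'$, first differ from $\bi$ in position
$n+h+1$, where $1\le h\le l$. Then $Y_h(\bi)=Y_h(\bi')=:Y$. By \eqref{extremal},
both $\epsilon(\bi_{n+h+1})$ and $\epsilon(\bi'_{n+h+1})$ are non-zero. They
have opposite signs, because different children of a vertex have different
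labels. Thus
\[
1\le|\langle Yy,y\rangle-\langle Yy',y'\rangle|\le2|y-y'|.
\]
A $\frac12$-separated subset of the unit sphere has at most $5^d$ points, which
proves the claim.

By the claim, \eqref{frostman} and \eqref{half},
\[
\mu(E_l)\le5^de^{-t(n+l)}2^{-sl}\Phi^s(QT_\bk).
\]
In particular, $\kappa>0$ almost everywhere on $[\bk i]$. Splitting the integral
according to the size of $\kappa$, we obtain
\[
\int_{[\bk i]}\kappa^{-s}\,d\mu\le4^s\mu([\bk i])
+\sum_{l=1}^\infty2^{(l+2)s}\mu(E_l)\le C_3e^{-tn}\Phi^s(QT_\bk).
\]
Together with \eqref{transversality}, this shows that $[\bk i]\times[\bk j]$
contributes at most $C_2C_3r^se^{-tn}\mu([\bk j])$ to the integral in
\eqref{goal}. Summing over $i$, $j$ and $\bk$ proves \eqref{goal}.

Let $\mu_\ba$ be the image of $\mu$ under $QZ_\ba$. By \eqref{goal}, for each
$s'<s$ the $s'$-energy of $\mu_\ba$ is finite for almost all $\ba$. Hence
$\dimH(QA_\ba)\ge s$. If $s=k$, then \eqref{goal} and Fatou's lemma show that,
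for almost all $\ba$,
\[
\liminf_{r\to0}r^{-k}\mu_\ba\{y\mid|y-x|\le r\}<\infty
\quad\text{for }\mu_\ba\text{-almost all }x.
\]
This implies that $\mu_\ba$ is absolutely continuous, see
\cite[Theorem 2.12]{Ma}.
\end{proof}

The upper bound is the covering argument of \cite{F88}, arranged so that no
lower bound for the singular values is needed.

\begin{lemma}\label{upper}
If $p(s)<0$, then $\udimb(QA_\ba)\le s$ for every bounded $\ba$.
\end{lemma}

\begin{proof}
Let $l=\lceil s\rceil$ and $R=\sup_c|a_c|$. If $\sigma_l(Q)=0$, then $QA_\ba$
lies in a subspace of dimension $l-1<s$. Otherwise let $0<r<\sigma_l(Q)$. For
each $\bi\in\Sigma$, take the shortest initial word $\bk$ with
$\sigma_l(QT_\bk)\le r$, and let $\bk^-$ be its parent. The set
$QZ_\ba(\Sigma\cap[\bk])$ lies in a translate of an ellipsoid with semi-axes
$2R\sigma_j(QT_\bk)$. We have $\sigma_j(QT_\bk)\le\sigma_j(QT_{\bk^-})$ for all
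$j$, and $\sigma_l(QT_{\bk^-})>r$. So this set can be covered by at most
\[
C\prod_{j<l}\max\Bigl\{1,\frac{\sigma_j(QT_\bk)}r\Bigr\}
\le C\prod_{j<l}\frac{\sigma_j(QT_{\bk^-})}r\le Cr^{-s}\Phi^s(QT_{\bk^-})
\]
cubes of side length $r$, where $C$ depends only on $d$ and $R$. Each word is
the parent of at most $M$ words. Hence $CMr^{-s}\sum_nS(n,s)$ cubes suffice to
cover $QA_\ba$, and the series converges since $p(s)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{zeroone} to all rational triples $(s,t',t)$. Almost surely, for
all rational $s\in(0,k]$ and $t'$,
\begin{equation}\label{key}
0<t'<p(s)\quad\text{implies}\quad\cM(\phi_{s,t'})>0.
\end{equation}
Fix a code tree with this property.

Since the words of length $n$ form a cut,
$S(n,s)\ge e^{t'n}\cM(\phi_{s,t'})$. Thus \eqref{key} shows that the functions
$s\mapsto\frac1n\log\max\{1,S(n,s)\}$ converge at every rational $s$. They are
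bounded by $\log M$ and convex on each interval $(l-1,l)$, so they converge at
every $s\in(0,k]$. This proves (a).

Fix a labelling. For rational $0<s<s_0$ we have $p(s)>0$. By \eqref{key} and
Lemma~\ref{lower}, $\dimH(QA_\ba)\ge s$ for almost all $\ba$. Hence
$\dimH(QA_\ba)\ge s_0$ for almost all $\ba$. On the other hand,
$\udimb(QA_\ba)\le s_0$ by Lemma~\ref{upper} if $s_0<k$, and trivially if
$s_0=k$. The packing and lower box counting dimensions lie between $\dimH$ and
$\udimb$, so (b) follows. Part (c) follows from \eqref{key} and
Lemma~\ref{lower} with $s=k$.

Finally, make the additional assumptions of the last part of the theorem. Since
$V\equiv1$ and $\Phi^s$ is submultiplicative, $\log\E S(n,s)$ is subadditive
over $\theta$. By Kingman's theorem and ergodicity, $\bar p(s)$ exists and is
almost surely constant. It is non-increasing in $s$. By \eqref{BC}, almost
surely $p(s)\le\bar p(s)$ for all rational $s$, which gives one inequality in
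\eqref{mean}. Conversely, let $s$ be rational with $\bar p(s)>0$, and choose
$0<t'<t<\bar p(s)$. If $\Sigma\ne\emptyset$, then for every $n$ there is
$\bi\in\Sigma_*$ of length $n$, and $T_\bi$ is non-singular. Since
$\Phi^s(T_\bi Y)\ge\sigma_d(T_\bi)^s\Phi^s(Y)$ for all matrices $Y$, the left
side of \eqref{small} is at least $\bar p(s)>t$. By Lemma~\ref{zeroone}, almost
surely on this event $\cM(\phi_{s,t'})>0$, and so $p(s)\ge t'>0$. This gives the
other inequality in \eqref{mean}.
\end{proof}

\end{document}
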